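# The modified log-Sobolev inequality for KMS-symmetric semigroups, by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wan and Wu proved that every primitive KMS-symmetric quantum Markov semigroup on a matrix algebra satisfies a modified logarithmic Sobolev inequality. We give a short proof that uses only the Lindblad form of the generator, one scalar integral, and linear algebra. Completing a square writes the entropy production as a sum of squared norms of expressions that are linear in the state. The theorem then reduces to the definiteness of one fixed quadratic form.

## 1. Introduction

Let $\Phi_t=e^{-t\mathcal L}$ be a semigroup of unital completely positive maps on $M_d(\mathbb C)$. Its generator has the standard form [GKS, Lin]

$$
\mathcal L(X)=i[H,X]+\sum_{k=1}^m\Big(\tfrac12\{V_k^*V_k,X\}-V_k^*XV_k\Big),\qquad H=H^*. \tag{1}
$$

Write $\langle X,Y\rangle=\operatorname{Tr}(X^*Y)$, and let $\|\cdot\|_2$ and $\mathcal L^*$ be the corresponding norm and adjoint. A *state* is a density matrix, and it is *faithful* if it is positive definite. Throughout, $\sigma$ is a faithful state with $\mathcal L^*(\sigma)=0$, and $\kappa=\|\sigma^{-1}\|$.

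The semigroup is *primitive* if $\ker\mathcal L=\mathbb C1$. It is *KMS-symmetric* if $\mathcal L$ is self-adjoint for

$$
\langle X,Y\rangle_{\rm KMS}=\operatorname{Tr}(\sigma^{1/2}X^*\sigma^{1/2}Y).
$$

The relative entropy and the entropy production are

$$
D(\rho\|\sigma)=\operatorname{Tr}\big(\rho(\log\rho-\log\sigma)\big),\qquad
\mathcal I(\rho)=\operatorname{Tr}\big(\mathcal L^*(\rho)(\log\rho-\log\sigma)\big).
$$

**Theorem** (Liu–Wan–Wu [LWW, Theorem 3.1]). *If the semigroup is primitive and KMS-symmetric, there is $\beta>0$ such that*

$$
\mathcal I(\rho)\ge 2\beta\,D(\rho\|\sigma)\qquad\text{for every faithful state }\rho. \tag{2}
$$

*Consequently $D(\Phi_t^*\rho\|\sigma)\le e^{-2\beta t}D(\rho\|\sigma)$ for every state $\rho$ and every $t\ge0$.*

### Earlier proofs

I know of three routes to the theorem. Below, $q$ is the coercivity constant of $\mathcal L$ for the Bogoliubov–Kubo–Mori (BKM) inner product, defined in Section 3.

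1. **Local to global.** Liu, Wan and Wu [LWW] prove $q>0$ using Kosaki's complex interpolation. They obtain (2) near $\sigma$ by a perturbation estimate. They extend it to all states using an entropy comparison from [GR] and Spohn's theorem that $\mathcal I$ is convex, which rests on Lieb's concavity theorem.

2. **Frenkel's formula.** Gao and Guo [GG] prove (2) with $\beta=q/(2\kappa)$, with no symmetry assumption. They use Frenkel's integral formula [F] to write the losses of relative entropy and of the BKM metric as integrals against one positive measure. Frenkel's formula now has simpler proofs [F1, F2]. To give the theorem, this route also needs a proof that $q>0$, such as the interpolation argument above.

3. **Hypercontractivity and $L_p$-regularity.** The theorem also follows from hypercontractivity or the $L_2$ log-Sobolev inequality; see Wan and Wu [WW] and [H1, H2]. The sharp comparison of $\mathcal I$ with the $L_2$ Dirichlet form is in [H2, Theorem 5.1] and in Wang [W], where it is derived from the three-lines theorem and the Poisson formula on a strip. This route gives a rate of order $\lambda/(2+\log\kappa)$, where $\lambda$ is the spectral gap.

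### What is new

The contribution is the proof in Section 2. It rests on an exact formula for $\mathcal I$ (Lemma 1), valid for every generator with a faithful invariant state. To my knowledge the formula is new in this generality. The only estimate we apply to it is that the eigenvalues of a state are at most $1$.

The proof needs no interpolation or other complex analysis, no data processing inequality, no operator convexity, no form of Frenkel's formula and no auxiliary log-Sobolev inequality. It treats all states at once and does not involve the BKM metric.

Section 3, which is not needed for the theorem, records two by-products. The first is the constant of Gao and Guo, which is larger than the one obtained in [LWW]. The second is an algebraic criterion for (2) without symmetry. The logarithmic rate of the third route is a stronger statement than the theorem, and I do not reprove it.

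Several ingredients have precedents. Spohn [S] split $\mathcal I$ into a linear term and one term for each $V_k$. The norms in (3) below, and completing squares in them, come from work of Lesniewski and Ruskai [LR, R] on relative entropy. Their resolvent formulas are applied to entropy contraction in [T]. Under the stronger assumption of GNS symmetry, Carlen and Maas [CM] wrote $\mathcal I$ as the squared norm of a gradient, and Gao and Rouzé [GR] deduced (2) by comparing a state-dependent norm with a fixed one. Lemma 1 makes that strategy available without GNS symmetry.

## 2. The proof

For a positive definite matrix $\rho$ and $u\in[0,1]$, let $J_{\rho,u}(Y)=u\rho Y+(1-u)Y\rho$. This operator is positive definite for $\langle\cdot,\cdot\rangle$ and depends linearly on $\rho$. Put

$$
\|Y\|_{\rho,u}^2=\langle Y,J_{\rho,u}^{-1}Y\rangle=\sum_{i,j}\frac{|Y_{ij}|^2}{up_i+(1-u)p_j}, \tag{3}
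$$

where the $p_i$ are the eigenvalues of $\rho$ and the entries are taken in an orthonormal eigenbasis of $\rho$.

The operator $\Delta(X)=\sigma X\sigma^{-1}$ is also positive definite for $\langle\cdot,\cdot\rangle$, so we may define

$$
A_{k,u}=(1-u+u\Delta)^{-1}(V_k),\qquad
\partial_{k,u}Z=\sigma\,[A_{k,u},\sigma^{-1}Z].
$$

The maps $\partial_{k,u}$ are linear, depend continuously on $u$, and satisfy $\partial_{k,u}\sigma=0$.

**Lemma 1.** *For every positive definite matrix $\rho$,*

$$
\mathcal I(\rho)=\sum_k\int_0^1\|\partial_{k,u}\rho\|_{\rho,u}^2\;u\,du. \tag{4}
$$

*Proof.* We show that the two sides differ by a linear function of $\rho$, and then that this function is zero.

Taylor's formula for $x\log x$ gives, for $a,b>0$,

$$
a\log\frac ab=a-b+\int_0^1\frac{(a-b)^2}{ub+(1-u)a}\;u\,du .
$$

Evaluate (1) in an eigenbasis of $\rho$. The Hamiltonian term drops out of the following trace, and $[V_k,\rho]_{ij}=(p_j-p_i)(V_k)_{ij}$. Hence

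$$
\begin{aligned}
\operatorname{Tr}\big(\rho\,\mathcal L(\log\rho)\big)
&=\sum_{k,i,j}|(V_k)_{ij}|^2\,p_j\log\frac{p_j}{p_i}\\
&=\sum_k\operatorname{Tr}\big(\rho[V_k^*,V_k]\big)+\sum_k\int_0^1\big\|[V_k,\rho]\big\|_{\rho,u}^2\;u\,du .
\end{aligned}
$$

Subtracting $\operatorname{Tr}(\rho\,\mathcal L(\log\sigma))$, we see that $\mathcal I(\rho)$ equals the last sum plus a linear function of $\rho$.

Now fix $k$ and $u$, drop them from $A$, $V$ and $\partial$, and put $W=\Delta(A)-A$. By the definition of $A$, we have $A=V-uW$ and $\Delta(A)=V+(1-u)W$. Therefore

$$
\partial\rho=\Delta(A)\rho-\rho A=[V,\rho]+J_{\rho,u}W,
$$

and so

$$
\|\partial\rho\|_{\rho,u}^2=\big\|[V,\rho]\big\|_{\rho,u}^2+2\operatorname{Re}\langle W,[V,\rho]\rangle+\langle W,J_{\rho,u}W\rangle .
$$

The last two terms are linear in $\rho$, because $W$ does not depend on $\rho$. Thus the two sides of (4) differ by $\ell(\rho)$, where $\ell$ is a real-linear functional on the Hermitian matrices.

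Take $\rho=\sigma+\varepsilon Z$ with $Z$ Hermitian. Since $\mathcal L^*(\sigma)=0$, the left side of (4) is $\varepsilon\operatorname{Tr}\big(\mathcal L^*(Z)(\log\rho-\log\sigma)\big)=o(\varepsilon)$. Since $\partial_{k,u}\sigma=0$, the right side is $O(\varepsilon^2)$. So $\ell(\sigma)+\varepsilon\ell(Z)=o(\varepsilon)$ for every $Z$, which forces $\ell=0$. ∎

Let $\mathcal C$ be the space of matrices that commute with every $A_{k,u}$.

**Lemma 2.** *The space $\mathcal C$ is spanned by eigenvectors of $\Delta$ that commute with every $V_k$. If the semigroup is primitive and KMS-symmetric, then $\mathcal C=\mathbb C1$.*

*Proof.* Any $X\in\mathcal C$ commutes with $V_k=A_{k,0}$. For $u>0$ it therefore commutes with

$$
\Delta(A_{k,u})=u^{-1}\big(V_k-(1-u)A_{k,u}\big).
$$

So $\Delta^{-1}(X)$ commutes with $A_{k,u}$ for $u>0$, and by continuity for $u=0$. Thus $\mathcal C$ is invariant under the self-adjoint operator $\Delta^{-1}$, which proves the first claim.

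For the second claim, expanding (1) gives the familiar identity

$$
\mathcal L(X)^*X+X^*\mathcal L(X)-\mathcal L(X^*X)=\sum_k[V_k,X]^*[V_k,X].
$$

Taking the trace against the invariant state $\sigma$ yields, for every $X$,

$$
2\operatorname{Re}\operatorname{Tr}\big(\sigma X^*\mathcal L(X)\big)=\sum_k\big\|[V_k,X]\sigma^{1/2}\big\|_2^2 . \tag{5}
$$

Suppose that $X$ commutes with every $V_k$ and $\Delta(X)=rX$. Then $\sigma^{1/2}X=\sqrt r\,X\sigma^{1/2}$, so

$$
\langle X,\mathcal L(X)\rangle_{\rm KMS}=\sqrt r\,\operatorname{Tr}\big(\sigma X^*\mathcal L(X)\big).
$$

By (5), this number has real part zero. The operator $\mathcal L$ is KMS-self-adjoint, and it has no negative eigenvalue because the maps $e^{-t\mathcal L}$, $t\geq 0$, are uniformly bounded. Hence $\mathcal L(X)=0$, and $X$ is scalar by primitivity. ∎

**Proof of the theorem.** Consider the quadratic form

$$
Q(Z)=\sum_k\int_0^1\|\partial_{k,u}Z\|_2^2\;u\,du .
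$$

If $Q(Z)=0$, then $\sigma^{-1}Z\in\mathcal C$, so $Z\in\mathbb C\sigma$ by Lemma 2. Hence there is $c>0$ such that $Q(Z)\ge c\|Z\|_2^2$ for all traceless $Z$.

Let $\rho$ be a faithful state. The denominators in (3) are at most $1$, so Lemma 1 gives

$$
\mathcal I(\rho)\ge Q(\rho)=Q(\rho-\sigma)\ge c\,\|\rho-\sigma\|_2^2 .
$$

Let $(e_i)$ and $(f_j)$ be orthonormal eigenbases of $\rho$ and $\sigma$, with eigenvalues $p_i$ and $s_j$, and put $w_{ij}=|\langle e_i,f_j\rangle|^2$. Since $\log x\le x-1$,

$$
D(\rho\|\sigma)=\sum_{i,j}w_{ij}\Big(p_i\log\frac{p_i}{s_j}-p_i+s_j\Big)
\le\sum_{i,j}w_{ij}\frac{(p_i-s_j)^2}{s_j}\le\kappa\,\|\rho-\sigma\|_2^2 .
$$

This proves (2) with $\beta=c/(2\kappa)$.

Finally, $\rho\ge\varepsilon\sigma$ for some $\varepsilon>0$, so $\rho_t=\Phi_t^*\rho\ge\varepsilon\sigma$ stays faithful. Then

$$
\frac{d}{dt}D(\rho_t\|\sigma)=-\mathcal I(\rho_t)\le-2\beta D(\rho_t\|\sigma).
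$$

This gives the exponential decay for faithful states, and for all states by continuity of $D(\cdot\|\sigma)$. ∎

## 3. Two by-products

### The explicit constant

Let $d\ge2$. For $\omega>0$ put $K_\omega(X)=\int_0^1\omega^sX\omega^{1-s}\,ds$. The BKM inner product is $\langle X,K_\sigma Y\rangle$, and the coercivity constant is

$$
q=\min\left\{\frac{\langle K_\sigma X,\mathcal L(X)\rangle}{\langle K_\sigma X,X\rangle}\;:\;X=X^*\ne0,\ \operatorname{Tr}(\sigma X)=0\right\}.
$$

The proof in [LWW] yields $\beta=q^2/\big(14\|\mathcal L\|_{\rm BKM}(\kappa-1)\big)$. Since $q\le\|\mathcal L\|_{\rm BKM}$ and $\kappa\ge2$, this is at most $q/(7\kappa)$. The following bound therefore covers the quantitative part of their argument as well.

**Corollary 3** (the bound of Gao and Guo [GG]). *Inequality (2) holds with $\beta=q/(2\kappa)$. If the semigroup is primitive and KMS-symmetric, then $q>0$.*

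*Proof.* In an eigenbasis of $\omega$, both $K_\omega^{-1}$ and $\int_0^1J_{\omega,u}^{-1}\,du$ multiply matrix entries by the divided differences of $\log$. So both equal the derivative of the matrix logarithm at $\omega$ [B, Theorem V.3.3]. Also, since inversion reverses the operator order,

$$
\omega\le C\omega'\quad\Longrightarrow\quad \|Y\|_{\omega',u}^2\le C\,\|Y\|_{\omega,u}^2 . \tag{6}
$$

Put $Z=\rho-\sigma$ and $X=K_\sigma^{-1}Z$. Then $X=X^*$ and $\operatorname{Tr}(\sigma X)=\operatorname{Tr}Z=0$. Apply (4) to $\sigma+\varepsilon Z$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. This gives

$$
\langle Z,\mathcal L(X)\rangle=\sum_k\int_0^1\|\partial_{k,u}Z\|_{\sigma,u}^2\;u\,du . \tag{7}
$$

Since $\rho\le\kappa\sigma$, it follows from (4), (6) and (7) that

$$
\kappa\,\mathcal I(\rho)\ge\langle Z,\mathcal L(X)\rangle\ge q\,\langle Z,X\rangle .
$$

As in [GR], Taylor's formula, (6) and $\sigma+sZ\ge(1-s)\sigma$ give

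$$
D(\rho\|\sigma)=\int_0^1(1-s)\,\langle Z,K_{\sigma+sZ}^{-1}Z\rangle\,ds\le\langle Z,K_\sigma^{-1}Z\rangle=\langle Z,X\rangle .
$$

This proves the first claim. Identity (7) holds for every traceless Hermitian $Z$, and its right side is at least $Q(Z)$. This proves the second. ∎

### A criterion without symmetry

**Corollary 4.** *For any generator (1) with a faithful invariant state $\sigma$, the following are equivalent.*

- (a) *Inequality (2) holds for some $\beta>0$.*
- (b) *$\mathcal I(\rho)>0$ for every faithful state $\rho\ne\sigma$.*
- (c) *Every eigenvector of $\Delta$ that commutes with all the $V_k$ is scalar.*

*Proof.* If (c) holds, then $\mathcal C=\mathbb C1$ by the first part of Lemma 2, and the proof of the theorem gives (a). Next, (a) implies (b) because $D(\rho\|\sigma)>0$ for $\rho\ne\sigma$.

Suppose that (c) fails. Then some non-scalar $X$ commutes with all the $V_k$ and satisfies $\sigma X=rX\sigma$ with $r>0$. We have

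$$
\operatorname{Tr}\big(\sigma X\mathcal L(X^*)\big)=r\,\overline{\operatorname{Tr}\big(\sigma X^*\mathcal L(X)\big)} .
$$

Applying (5) to $X$ and to $X^*$ shows that $X^*$, which is also an eigenvector of $\Delta$, commutes with all the $V_k$.

An eigenvector of the automorphism $\Delta$ that commutes with $V_k$ commutes with every $\Delta^n(V_k)$. It therefore commutes with $A_{k,u}$, which is a linear combination of these matrices. So every $\partial_{k,u}$ vanishes on the span of $\sigma$, $\sigma X$ and $\sigma X^*$.

This span has dimension at least two, and it is closed under adjoints because $(\sigma X)^*=r\sigma X^*$. It thus contains a traceless Hermitian $Z\ne0$. By (4), $\mathcal I(\sigma+\varepsilon Z)=0$ for all small real $\varepsilon$, so (b) fails. ∎

For example, the primitive semigroup in [LWW, Section 4] has $\sigma=\frac12 1$ and a single non-scalar jump operator $V$. Here $\Delta$ is the identity, so $X=V$ violates (c). This recovers their example showing that primitivity alone does not imply (2).
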